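\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Fused Symmetric Polynomials and Powers of the Foulkes--Howe Base Ideal}
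\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_{a,b}$ be the ideal generated by the coefficients of the $a$-th power of the
generic binary form of degree $b$. Raicu, Sam, Weyman, and Yang conjectured a formula
for the regularity of its powers, and that the minimal generators of these powers form
Gr\"obner bases. We prove both statements and find the initial ideals explicitly. The
proof fuses the variables of symmetric polynomials into clusters and follows the
Calogero--Sutherland operators through the fusion. As an application, we obtain the
Hilbert function and the least degree of an equation for every coincident root locus
of type $(a^j,1^k)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article settles a conjecture on binary forms.
One half of the argument is about partitions, and the other is about
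differential operators acting on symmetric polynomials. The two halves can be read in
either order. We first describe the problem as it arises in invariant theory, and then
as it arises in mathematical physics.

\smallskip

Fix $a,b\geq 1$, and set
\begin{align*}
S := \bC[e_0,\ldots,e_b], \qquad e(z) := e_0+e_1z+\cdots+e_bz^b .
\end{align*}
The $ab+1$ coefficients of $e(z)^a$ generate an ideal $I=I_{a,b}\subset S$. It is the
\emph{base ideal} of the map $\bP^b\to\bP^{ab}$ that raises a binary form to its
$a$-th power. The study of the equations of the image goes back to Hilbert. Raicu,
Sam, Weyman, and Yang~\cite{RSWY} recently determined these equations. They also proved
that the associated \emph{Foulkes--Howe map} has maximal rank, as Abdesselam and
Chipalkatti had conjectured. In terms of the base ideal, this means that $I^b$ is a
power of the maximal ideal.

The intermediate powers of $I$ are harder to describe. As a first step towards the Rees
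algebra, \cite[Conj.~1.8]{RSWY} predicts that, for $1\leq j\leq b$, the
Castelnuovo--Mumford regularity is
\begin{align}\label{eq:conj}
\reg(I_{a,b}^j) = \Big\lfloor\frac{b+j+1}{2}\Big\rfloor a
- \Big\lfloor\frac{b-j+1}{2}\Big\rfloor ,
\end{align}
and that \emph{the minimal generators of $I_{a,b}^j$ form a Gr\"obner basis}.
Formula~\eqref{eq:conj} is proved in~\cite{RSWY} for $j\in\{1,b-1,b\}$. The Gr\"obner
property follows from their theorem for $j=b$. For $j=1$, it is known from the theory
of principal subspaces and arc spaces, where it underlies the Rogers--Ramanujan--Gordon
identities~\cite{FS,BMS}. To our knowledge, the general case has remained open.

\smallskip

Dually, $S/I^j$ describes the symmetric polynomials that vanish whenever $j$ disjoint
\emph{clusters} of $a$ variables are formed. For $j=1$, these are the Read--Rezayi
quantum Hall states, and they have a basis of Jack polynomials with parameter
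$-a$~\cite{FJMM}. For general $j$, such vanishing conditions define submodules for
Cherednik algebras~\cite{Kas,ES,EGL}. Two double roots were treated in detail
in~\cite{KMSV}. Bernevig and Haldane~\cite{BH} conjectured which polynomials of this
kind have the least degree, and their clustering conjectures were taken up
in~\cite{BGS}. Two difficulties appear for $j\geq2$. Jack polynomials acquire poles,
because the Calogero--Sutherland operators are no longer diagonalizable. Moreover,
\eqref{eq:conj} concerns the degree in each variable, which the usual characters do not
record.

Our approach resembles the construction of fused Specht polynomials by Lafay, Peltola,
and Roussillon~\cite{LPR}. They collapse groups of variables and show that differential
equations survive the collapse. They also prove that the fused polynomials are linearly
independent by finding an extremal monomial in each. We use two analogous steps, with
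Calogero--Sutherland operators in place of their BPZ operators. The differential
equations then determine the extremal monomials for us. The fact that these operators
restrict to clusters is due to Sergeev and Veselov~\cite{SV04,SV05}; see
also~\cite{Fei}. We reprove the form of it that we need.

\smallskip

\textbf{Short description of our results.}
In Section~\ref{sec:main}, we attach to each partition a \emph{cluster number}
(Definition~\ref{def:cl}). Our main result, Theorem~\ref{thm:main}, states that a
monomial lies in the reverse lexicographic initial ideal of $I^j$ exactly when its
cluster number is at least $j$. It also shows that this initial ideal is generated in
degree $aj$. Theorem~\ref{thm:reg} deduces~\eqref{eq:conj}. Together, they prove the
whole of \cite[Conj.~1.8]{RSWY}.

Corollary~\ref{cor:loci} applies this to the variety of binary forms $G^aH$ with
$\deg G=j$ and $\deg H=k$. The case $k=0$ is covered by~\cite{RSWY}, and the case $j=1$
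by~\cite{FS,FJMM}. We do not determine the minimal free resolutions of the ideals
$I^j$.

Theorem~\ref{thm:main} rests on three propositions. The combinatorial one is proved in
Section~\ref{sec:comb}, and the other two are proved by fusion in
Section~\ref{sec:fusion}. The only substantial result that we use without proof is
Theorem~\ref{thm:RSWY}, taken from~\cite{RSWY}.

\section{Fused polynomials and the initial ideal of $I^j$}\label{sec:main}

For $a=1$, the ideal $I$ is maximal and the conjecture is immediate. We therefore fix
$a\geq2$ throughout.

\subsection{Fusion and duality}

Let $\sP_n$ be the set of partitions $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$
with exactly $n$ parts, zeros included. We write $|\lambda|$ for the sum of the parts,
and $e_\lambda:=e_{\lambda_1}\cdots e_{\lambda_n}$. On $S$ we use the graded reverse
lexicographic order with $e_0>\cdots>e_b$. For $\lambda,\kappa\in\sP_n$, this means
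that $e_\lambda>e_\kappa$ if and only if $\lambda<\kappa$ lexicographically.

Let $\Lambda_n$ be the ring of symmetric polynomials in $n$ variables, graded by total
degree, with monomial basis $\{m_\lambda\mid\lambda\in\sP_n\}$. Unless we say
otherwise, the \emph{leading exponent} of a polynomial is its lexicographically largest
one. An element of $\Lambda_n$ with leading exponent $\lambda$ has degree $\lambda_1$
in each variable.

\begin{definition}
Let $n=aj+k$ with $j,k\geq0$. The \emph{$j$-fold fusion} of $F\in\Lambda_n$ is
\begin{align*}
[F]_j(y_1,\ldots,y_j;x_1,\ldots,x_k) :=
F(\underbrace{y_1,\ldots,y_1}_{a},\ldots,\underbrace{y_j,\ldots,y_j}_{a},x_1,\ldots,x_k).
\end{align*}
Let $K_j(n)$ be the ideal of all $F$ with $[F]_j=0$, and put $K_j(n):=\Lambda_n$ if
$aj>n$. Let $\sL_j(n)\subset\sP_n$ be the set of leading exponents of nonzero elements
of $K_j(n)$.
\end{definition}

The ideals $\{0\}=K_0(n)\subset K_1(n)\subset\cdots$ are graded and do not depend on
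$b$.

\begin{lemma}\label{lem:dual}
Let $\lambda\in\sP_n$ with $\lambda_1\leq b$. Then $e_\lambda\notin\ini(I_{a,b}^j)$ if
and only if $\lambda\in\sL_j(n)$.
\end{lemma}

\begin{proof}
To a linear functional $\varphi$ on $S_n$, we associate
\begin{align*}
\varphi\big(e(x_1)\cdots e(x_n)\big)=\sum_\lambda\varphi(e_\lambda)\,m_\lambda .
\end{align*}
This identifies $S_n^*$ with the symmetric polynomials of degree at most $b$ in each
variable. The space $(I^j)_n$ is spanned by the coefficients of
$e(y_1)^a\cdots e(y_j)^ae(x_1)\cdots e(x_k)$, and it is zero if $aj>n$. Hence its
annihilator consists of those polynomials that lie in $K_j(n)$.

An element $e_\lambda+\sum_{\kappa>\lambda}c_\kappa e_\kappa$ pairs to $1$ with any
$m_\lambda+\sum_{\kappa<\lambda}c'_\kappa m_\kappa$. Thus no $\lambda$ is leading both
for $(I^j)_n$ and for its annihilator. The two dimensions add up to $\dim S_n$, so
every $\lambda$ is leading for one of them.
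\end{proof}

\begin{theorem}[{\cite[Thm.~1.4]{RSWY}}]\label{thm:RSWY}
For every $r\geq1$, we have $I_{a,r}^r=(e_0,\ldots,e_r)^{ar}$. Equivalently, no nonzero
element of $K_r(ar)$ has degree at most $r$ in each variable.
\end{theorem}

Appendix~\ref{app} gives the translation from the notation of~\cite{RSWY}.

\subsection{The cluster number of a partition}

We begin with the monomials that will generate the initial ideal.

\begin{definition}\label{def:M}
A partition $\gamma\in\sP_{ar}$ is \emph{low} if $\gamma_1\leq r$. It is \emph{tight}
if
\begin{align*}
\gamma_1-\gamma_{al}\leq l \qquad\text{for all } 1\leq l\leq r .
\end{align*}
Let $\sM_j$ be the set of monomials of degree $aj$ that are products of monomials
$e_\gamma$, with each $\gamma$ low or tight. We put $\sM_0:=\{1\}$.
\end{definition}

\begin{lemma}\label{lem:trunc}
Every monomial in $\sM_{j+1}$ is divisible by a monomial in $\sM_j$.
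\end{lemma}

\begin{proof}
It suffices to treat one factor $e_\gamma$ with $\gamma\in\sP_{ar}$. If $\gamma$ is
tight, delete its last $a$ parts. If $\gamma$ is low, let $\rho\in\{0,\ldots,r-1\}$ be
maximal such that the last $a\rho$ parts are at most $\rho$. These parts form a low
partition. For $1\leq l\leq r-1-\rho$, maximality gives
$\gamma_{al}\geq\gamma_{al+1}>r-l$. Hence the first $a(r-1-\rho)$ parts form a tight
partition.
\end{proof}

We view $\lambda_i$ as the $i$-th row of $\lambda$, counted from the top.

\begin{definition}\label{def:cl}
We cut the rows of $\lambda\in\sP_n$ into consecutive \emph{pieces}, starting from the
bottom.
\begin{enumerate}
\item Let $h\in\{0,\ldots,n\}$ be maximal such that the last $h$ parts are at most
$\fl{h/a}$. These rows form the \emph{base}, which has \emph{weight} $\fl{h/a}$.
\item Let $i$ be the lowest row not yet used. Suppose that some $r\geq1$ satisfies
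$ar\leq i$ and $\lambda_{i-ar+1}\leq\lambda_i+r$. Then, for the least such $r$, the
rows $i-ar+1,\ldots,i$ form a \emph{block} of weight $r$. If there is no such $r$, the
row $i$ is \emph{free}. Repeat this step until all rows are used.
\end{enumerate}
The \emph{cluster number} $\cl(\lambda)$ is the total weight of the base and the
blocks.
\end{definition}

For a block with rows $A+1,\ldots,A+ar$, we set
\begin{align*}
t:=\lambda_{A+ar},\qquad
c_l:=\#\{\text{rows } i \text{ of the block with } \lambda_i\geq t+l\},
\qquad 1\leq l\leq r .
\end{align*}
All parts of the block lie between $t$ and $t+r$. The minimality of $r$ gives
\begin{align}\label{eq:c}
ar>c_1\geq\cdots\geq c_r,\qquad c_l>a(r-l+1)\quad\text{for } 2\leq l\leq r .
\end{align}

\begin{lemma}\label{lem:div}
If $\cl(\lambda)\geq j$, then $e_\lambda$ is divisible by a monomial in $\sM_j$.
\end{lemma}

\begin{proof}
A base of weight $r$ contains a low partition with $ar$ parts. In a block of weight
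$r$, we have $\lambda_{A+al}\geq t+r-l$ for all $l\leq r$. For $l<r$, this follows
from~\eqref{eq:c}, and for $l=r$, it is the definition of $t$. Hence every block is
tight. Now apply Lemma~\ref{lem:trunc}.
\end{proof}

\subsection{The initial ideal}

We compare partitions and polynomials through a common set of labels.

\begin{definition}
A partition $\nu\in\sP_k$ is \emph{admissible} if $\nu_i-\nu_{i+a-1}\geq2$ whenever
$i+a-1\leq k$. We write $\ell(\nu)$ for its number of nonzero parts. For $n=aj+k$, let
$\sT_j(n)$ be the set of pairs $(\mu,\nu)\in\sP_j\times\sP_k$ such that $\nu$ is
admissible and every part of $\mu$ is at least $\ell(\nu)$. The \emph{size} of such a
\emph{label} is $|\mu|+|\nu|$. Finally, with $\ell=\ell(\nu)$, we set
\begin{align*}
\nu^{[j]}:=(\nu_1+j,\ldots,\nu_\ell+j,0,\ldots,0)\in\sP_n .
\end{align*}
\end{definition}

\begin{proposition}\label{prop:encode}
There is a size-preserving injection $\lambda\mapsto(\mu,\nu)$ from
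$\{\lambda\in\sP_n\mid\cl(\lambda)=j\}$ to $\sT_j(n)$. If $\ell(\nu)>0$, then
$\lambda_1\geq\nu_1+j$.
\end{proposition}

\begin{proposition}\label{prop:tight}
No tight partition $\gamma\in\sP_{ar}$ belongs to $\sL_r(ar)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $n=aj+k$. For every admissible $\nu\in\sP_k$, we have $\nu^{[j]}\in\sL_{j+1}(n)$.
Moreover, the dimension of $K_{j+1}(n)/K_j(n)$ in degree $d$ is at least the number of
labels of size $d$ in $\sT_j(n)$.
\end{proposition}

Granting these three statements, we can prove the main result.

\begin{theorem}\label{thm:main}
For all $b,j\geq1$ and every monomial $e_\lambda\in S$, we have
\begin{align*}
e_\lambda\in\ini(I_{a,b}^j)\quad\Longleftrightarrow\quad\cl(\lambda)\geq j .
\end{align*}
The ideal $\ini(I_{a,b}^j)$ is generated by $\sM_j\cap S$. In particular, the reduced
Gr\"obner basis of $I_{a,b}^j$ lies in degree $aj$ and is a minimal set of generators.
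\end{theorem}

\begin{proof}
Let $\gamma\in\sP_{ar}$ be low or tight, with $\gamma_1\leq b$. Then
$\gamma\notin\sL_r(ar)$, by Theorem~\ref{thm:RSWY} or by Proposition~\ref{prop:tight}.
Hence $e_\gamma\in\ini(I^r)$ by Lemma~\ref{lem:dual}. Initial monomials multiply, so
$\sM_j\cap S\subset\ini(I^j)$. This holds for every $b$. Lemmas~\ref{lem:dual}
and~\ref{lem:div} therefore give
\begin{align}\label{eq:incl}
\sL_j(n)\subset\{\lambda\in\sP_n\mid\cl(\lambda)<j\}.
\end{align}

Let a subscript $d$ select the elements of size or degree $d$. Using~\eqref{eq:incl}
and then Propositions~\ref{prop:encode} and~\ref{prop:lower}, we obtain
\begin{align}\label{eq:chain}
\begin{split}
\dim K_j(n)_d=\#\sL_j(n)_d
&\leq\#\{\lambda\in\sP_n\mid\cl(\lambda)<j\}_d\\
&\leq\sum_{i<j,\ ai\leq n}\#\sT_i(n)_d\;\leq\;\dim K_j(n)_d .
\end{split}
\end{align}
Thus~\eqref{eq:incl} is an equality, which proves the first assertion. The second
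follows from Lemma~\ref{lem:div}. Since $I^j$ is generated in degree $aj$, its reduced
Gr\"obner basis is then a vector space basis of $(I^j)_{aj}$.
\end{proof}

\begin{example}
For $a=2$, the ideal $\ini(I)$ is generated by the monomials $e_t^2$ and $e_te_{t+1}$.
For $b\geq2$, the theorem gives
\begin{align*}
\ini(I^2)=\ini(I)^2+(e_0^3e_2)+(e_te_{t+2}^3\mid 0\leq t\leq b-2).
\end{align*}
So the products of the generators of $I$ must be put in echelon form before they become
a Gr\"obner basis.
\end{example}

\subsection{Regularity and coincident root loci}

\begin{theorem}\label{thm:reg}
For $1\leq j\leq b$, we have
\begin{align*}
\reg(I_{a,b}^j)=aj+(a-1)\Big\lfloor\frac{b-j+1}{2}\Big\rfloor ,
\end{align*}
which is the value predicted in~\eqref{eq:conj}.
\end{theorem}

\begin{proof}
Put $N_i:=ai+(a-1)(\fl{(b-i)/2}+1)$. This sequence is increasing in $i$, and the
asserted value is $N_{j-1}+1$. If $S/I^j$ has finite length, then $\reg(I^j)$ exceeds
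its top degree by one. So we must show that this top degree is $N_{j-1}$.

Let $e_\lambda\in S_n$ lie outside $\ini(I^j)$. By Theorem~\ref{thm:main}, we have
$i:=\cl(\lambda)<j$. The label $(\mu,\nu)$ of $\lambda$ has all parts of $\nu$ at most
$b-i$, by Proposition~\ref{prop:encode}. An admissible partition with this property has
at most $(a-1)(\fl{(b-i)/2}+1)$ parts. Hence $n\leq N_i\leq N_{j-1}$.

Conversely, let $s=\fl{(b-j+1)/2}$, and let $\nu$ contain each of $0,2,\ldots,2s$
exactly $a-1$ times. Then $\nu$ is admissible, and $\nu^{[j-1]}$ has $N_{j-1}$ parts,
all at most $b$. By Proposition~\ref{prop:lower} and Lemma~\ref{lem:dual}, the
corresponding monomial lies outside $\ini(I^j)$.
\end{proof}

Let $X_{j,k}\subset\bP^n$ be the variety of binary forms $G^aH$ with $\deg G=j$ and
$\deg H=k$, where $n=aj+k$. Its equations of degree $b$ are the elements of $K_j(n)$ of
degree at most $b$ in each variable (see Appendix~\ref{app}).

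\begin{corollary}\label{cor:loci}
Let $n=aj+k$ with $j\geq1$ and $k\geq0$.
\begin{enumerate}
\item The Hilbert function of $X_{j,k}$ in degree $b$ is the number of
$\lambda\in\sP_n$ with $\lambda_1\leq b$ and $\cl(\lambda)\geq j$.
\item The least degree of an equation of $X_{j,k}$ is $j-1+2\lceil(k+1)/(a-1)\rceil$.
\item The Hilbert series of $K_j(n)$ is
\begin{align*}
\sum_{i=0}^{j-1}\frac{1}{(1-q)(1-q^2)\cdots(1-q^i)}
\sum_{\substack{\nu\in\sP_{n-ai}\\ \text{admissible}}}q^{|\nu|+i\ell(\nu)} .
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
Items~(1) and~(3) follow from the equalities in~\eqref{eq:chain}. For~(2), an equation
of degree $b\geq j$ exists exactly when $(S/I_{a,b}^j)_n\neq0$. By
Theorem~\ref{thm:reg}, this means that $k+1\leq(a-1)\fl{(b-j+1)/2}$. The inequality
fails for $b=j$, so there are no equations of smaller degree either.
\end{proof}

\section{Encoding partitions --- Proof of Proposition~\ref{prop:encode}}
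\label{sec:comb}

The \emph{levels} of $\lambda\in\sP_n$ are the integers
\begin{align}\label{eq:levels}
w_i=w_i(\lambda):=a\lambda_i+i-1,\qquad 1\leq i\leq n .
\end{align}
They satisfy $w_{i+1}\leq w_i+1$. We restate the rules of Definition~\ref{def:cl} in
these terms. For a row $i$ above the base, the maximality of $h$ gives
$\lambda_i>\fl{(n-i+1)/a}$, so
\begin{align}\label{eq:base}
w_i\geq n+1 .
\end{align}
If $s$ is a free row and $p=s-ar+1\geq1$ with $r\geq1$, then
$\lambda_p\geq\lambda_s+r+1$. That is,
\begin{align}\label{eq:free}
w_p\geq w_s+a+1\qquad\text{for all } p<s \text{ with } p\equiv s+1 \pmod a .
\end{align}

\subsection{Marks}

To a block of weight $r$ that starts at row $A+1$, we attach $r$ \emph{marks} and a
\emph{ceiling},
\begin{align*}
u_l:=A+at+c_l+a(l-1)\quad(1\leq l\leq r),\qquad T:=A+a(t+r).
\end{align*}
We define the marks of the base by the same formula, with $A=n-h$, $r=\fl{h/a}$, and
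$t=0$. Here $c_l$ counts the parts of the base that are at least $l$. We list all marks
of $\lambda$ piece by piece from the top, and in the order $u_1,\ldots,u_r$ within each
piece.

\begin{lemma}\label{lem:marks}
The marks have the following properties.
\begin{enumerate}
\item[(a)] In a block, $T-a\leq u_1<T$, and $u_l>T$ for $l\geq2$.
\item[(b)] If a block, or a base of positive weight, starts at row $A+1\geq2$, then
$u_1\leq w_A+1$. For a base of positive weight, we always have $u_1\leq n$.
\item[(c)] In a block, $u_1\geq n+1$, and $u_1\geq w_s+2$ for every free row $s$ below
the block.
\item[(d)] The mark that follows the marks of a block, if any, is at most its ceiling.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:c}, we have $a(r-1)\leq c_1<ar$. Together with the bound on $c_l$
in~\eqref{eq:c}, this gives~(a).

For~(b), consider first a block. If $c_1=0$, then $u_1=A+a\lambda_{A+1}$. If $c_1>0$,
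then also $c_r>0$, so $\lambda_{A+1}=t+r$ and $u_1<T=A+a\lambda_{A+1}$. In both cases,
$u_1\leq A+a\lambda_A=w_A+1$. For the base, $u_1\leq A+h=n$, and we
apply~\eqref{eq:base} to row $A$.

For~(c), let $q=A+c_1+1$ be the first row of the block whose part equals $t$. Then
$u_1=w_q$, so $u_1\geq n+1$ by~\eqref{eq:base}. The row $q$ is among the last $a$ rows
of the block. Let $p$ be the row among these with $p\equiv s+1\pmod a$. If $p\geq q$,
then
\begin{align*}
w_p=u_1+p-q\leq u_1+a-1 .
\end{align*}
If $p<q$, then the row $p'=p-a(r-1)$ lies in the block, and
\begin{align*}
w_{p'}\leq a(t+r)+p'-1=at+p-1+a\leq u_1+a-1 .
\end{align*}
Applying~\eqref{eq:free} to $p$ or to $p'$, we find that $u_1\geq w_s+2$.

For~(d), suppose first that the piece carrying the next mark starts directly below the
block. By~(b), that mark is at most $w_{A+ar}+1=T$. Otherwise, that piece starts
directly below a free row $s$. By~(b), (c), and~(a), the mark is then at most
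$w_s+1<u_1<T$.
\end{proof}

\subsection{The label of a partition}

Let $\cl(\lambda)=j$ and $k=n-aj$. Let $U_1,\ldots,U_j$ be the list of all marks, and
let $s_1<\cdots<s_\ell$ be the free rows. We define
\begin{align*}
\mu_i&:=U_i-a(i-1), && 1\leq i\leq j,\\
\nu_i&:=\lambda_{s_i}-(\text{total weight of the pieces below } s_i), && 1\leq i\leq\ell .
\end{align*}
We append $k-\ell=h-a\fl{h/a}\leq a-1$ zeros to $\nu$. Counting the rows above $s_i$
gives
\begin{align}\label{eq:freelevel}
w_{s_i}=a\nu_i+aj+i-1,\qquad 1\leq i\leq\ell .
\end{align}

\begin{example}
Let $a=2$ and $\lambda=(7,4,4,4,2,0)$. The base is the last row and has weight $0$. The
rows $2,\ldots,5$ form a block of weight $2$, with $t=2$ and $c_1=c_2=3$. The first row
is free. The marks are $8$ and $10$, so $\mu=(8,8)$ and $\nu=(5,0)$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:encode}]
\emph{The sequence $\nu$ is an admissible partition.}
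We have $w_{s_{i+1}}\leq w_{s_i}+1$. This is clear if the two rows are adjacent.
Otherwise, apply Lemma~\ref{lem:marks}(b,c) to the block directly below $s_i$.
By~\eqref{eq:freelevel}, it follows that $\nu_i\geq\nu_{i+1}$ for $i<\ell$.

Next, \eqref{eq:base} and~\eqref{eq:freelevel} give $a\nu_i\geq k+2-i$ for $i\leq\ell$.
Hence $\nu_i\geq1$, so that $\ell(\nu)=\ell$. The same bound gives $\nu_i\geq2$ if
$i+a-1\leq k$. This proves admissibility for the pairs of indices that involve an
appended zero. If $i+a-1\leq\ell$, then $s_i\equiv s_{i+a-1}+1\pmod a$,
and~\eqref{eq:free} gives $\nu_i-\nu_{i+a-1}\geq2$.

\smallskip
\emph{The sequence $\mu$ is a partition with all parts at least $\ell$.}
We need $U_{i+1}\leq U_i+a$. Within one piece, this holds because the $c_l$ decrease.
Between two pieces, it follows from Lemma~\ref{lem:marks}(a,d). If the last mark
belongs to a block, then $U_j\geq n+1\geq\ell+a(j-1)$. If it belongs to the base, of
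weight $r$, then $A=\ell+a(j-r)$, and again $U_j\geq\ell+a(j-1)$. Thus $\mu_j\geq\ell$.

\smallskip
\emph{The size is preserved.}
Consider a block or the base, of weight $r$, with $f$ free rows above it. It
contributes the parts $f+at+c_l$ to $\mu$. Their sum is $rf$ plus the sum of the parts
of the piece. The terms $rf$ add up to the amounts subtracted in the definition of
$\nu$. Hence $|\mu|+|\nu|=|\lambda|$.

\smallskip
\emph{The map is injective.}
The label determines the marks and, by~\eqref{eq:freelevel}, the levels of the free
rows. We recover the pieces from the top. Suppose that the pieces covering the first
$A$ rows are known. Let $V$ be the maximum of $n-1$ and the levels of the remaining
free rows, and let $u$ be the next unused mark, if there is one.

If the next piece is a block, then $u\geq V+2$ by Lemma~\ref{lem:marks}(c). If it is
not, then either no mark remains, or $u\leq V+1$ by Lemma~\ref{lem:marks}(b). In the
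latter situation, the next piece is a free row if one remains, and the base otherwise.
So we know the type of the next piece.

A free row is determined by its level, and the base by the remaining marks. For a
block, Lemma~\ref{lem:marks}(a) shows that $T$ is the least integer greater than $u$
that is congruent to $A$ modulo $a$. By~(a) and~(d), the marks of the block are $u$ and
the unbroken run of marks after $u$ that exceed $T$. This gives $r$, then $t$, and then
all $c_l$. These data determine the block.

\smallskip
\emph{The bound on $\lambda_1$.}
Suppose that $\ell>0$, and let $\rho$ be the total weight above $s_1$. Then
$s_1=a\rho+1$ and $\lambda_{s_1}=\nu_1+j-\rho$. If $\rho=0$, we are done. Otherwise, the
row $s_1$ being free gives $\lambda_2\geq\lambda_{s_1}+\rho+1>\nu_1+j$.
\end{proof}

\section{Fusion of differential operators --- Proofs of
Propositions~\ref{prop:tight} and~\ref{prop:lower}}\label{sec:fusion}

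We proceed in three steps. First, we show that the Calogero--Sutherland operators pass
through the fusion. Second, we compute their action on leading monomials. This shows
that a generalized eigenvector keeps the same multiset of levels under every fusion
that does not kill it. Third, we apply this principle to both propositions. Working
with generalized eigenspaces avoids the poles of Jack polynomials.

\subsection{Fused operators}

For $F\in\Lambda_n$, we set $\phi_i^{(0)}:=F$ and
\begin{align}\label{eq:rec}
\phi_i^{(r+1)}:=a\,x_i\partial_i\phi_i^{(r)}
-\sum_{p\neq i}\frac{x_i}{x_i-x_p}\big(\phi_i^{(r)}-\phi_p^{(r)}\big),
\qquad H_rF:=\sum_{i=1}^n\phi_i^{(r)} .
\end{align}
These are the exchange operator integrals of Polychronakos~\cite{Pol}, at coupling
$-1/a$. By induction, any permutation $\sigma$ of the variables sends $\phi_i^{(r)}$ to
$\phi_{\sigma(i)}^{(r)}$. Hence the quotients in~\eqref{eq:rec} are polynomials, and
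$H_r$ is a degree-preserving operator on $\Lambda_n$.

Fix $n=aj+k$, and write $(z_1,\ldots,z_{j+k})=(y_1,\ldots,y_j,x_1,\ldots,x_k)$ for the
fused variables. We give $z_\alpha$ the \emph{mass} $\omega_\alpha:=a$ if
$\alpha\leq j$, and $\omega_\alpha:=1$ otherwise. Let $\psi_\alpha^{(r)}$ be the fusion
of $\phi_i^{(r)}$, where $x_i$ is any variable that is sent to $z_\alpha$. By the
symmetry just noted, the choice of $i$ does not matter.

\begin{lemma}\label{lem:fuse}
We have $\psi_\alpha^{(0)}=[F]_j$ and
$[H_rF]_j=\sum_\alpha\omega_\alpha\psi_\alpha^{(r)}$, where
\begin{align}\label{eq:fused}
\psi_\alpha^{(r+1)}=\frac{a}{\omega_\alpha}\,z_\alpha\partial_{z_\alpha}\psi_\alpha^{(r)}
-\sum_{\beta\neq\alpha}\frac{\omega_\beta\,z_\alpha}{z_\alpha-z_\beta}
\big(\psi_\alpha^{(r)}-\psi_\beta^{(r)}\big).
\end{align}
In particular, $H_r$ preserves $K_j(n)$.
\end{lemma}

\begin{proof}
Only the terms of~\eqref{eq:rec} inside one cluster $C$ need attention. For distinct
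$i,p\in C$, the quotient $(\phi_i-\phi_p)/(x_i-x_p)$ equals
$(\partial_i-\partial_p)\phi_i$ at $x_i=x_p$. Since $|C|=a$, we have
\begin{align*}
a\,\partial_i-\sum_{p\in C\setminus\{i\}}(\partial_i-\partial_p)=\sum_{p\in C}\partial_p .
\end{align*}
After fusion, the right-hand side is the derivative with respect to the position of the
cluster. This gives~\eqref{eq:fused}. If $[F]_j=0$, then~\eqref{eq:fused} forces all
$\psi_\alpha^{(r)}$ to vanish.
\end{proof}

\subsection{Leading monomials and levels}

A \emph{string} is a set of $a$ consecutive integers. The \emph{level multiset} of a
fused monomial $y^\mu x^\nu$ consists of the $j$ strings
\begin{align*}
\{\mu_l+a(l-1),\ldots,\mu_l+al-1\},\qquad 1\leq l\leq j,
\end{align*}
together with the $k$ numbers $a\nu_i+aj+i-1$. For $j=0$, this agrees
with~\eqref{eq:levels}. For a multiset $W$ of $n$ integers, we define numbers
$\chi_r(W)$ by
\begin{align}\label{eq:chi}
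1+\sum_{r\geq0}\chi_r(W)\,u^{-r-1}=\prod_{w\in W}\frac{u+n-w}{u+n-1-w}.
\end{align}
A monic polynomial $Q$ is determined by the ratio $Q(u+1)/Q(u)$. Hence the sequence
$(\chi_r(W))_{r\geq0}$ determines $W$.

\begin{lemma}\label{lem:tri}
Fix any monomial order with $z_1>\cdots>z_{j+k}$. Suppose that all monomials of $[F]_j$
are at most $z^\eta$, and that $z^\eta$ has level multiset $W$. Then all monomials of
$[H_rF]_j$ are at most $z^\eta$. Its coefficient at $z^\eta$ is $\chi_r(W)$ times that
of $[F]_j$.
\end{lemma}

\begin{proof}
Let $G$ be a nonzero polynomial divisible by $z_\alpha-z_\beta$. If $\beta>\alpha$,
then $z_\alpha G/(z_\alpha-z_\beta)$ has the same leading term as $G$. If
$\beta<\alpha$, its leading monomial is strictly smaller. By~\eqref{eq:fused} and
induction, all monomials of $\psi_\alpha^{(r)}$ are therefore at most $z^\eta$.

Passing from $r$ to $r+1$ multiplies the vector of their coefficients at $z^\eta$ by
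the upper triangular matrix $L$ with
\begin{align*}
L_{\alpha\alpha}=\frac{a\eta_\alpha}{\omega_\alpha}-\sum_{\beta>\alpha}\omega_\beta,
\qquad L_{\alpha\beta}=\omega_\beta\quad(\beta>\alpha).
\end{align*}
So the factor in question is $\sum_\alpha\omega_\alpha(L^r\mathbf 1)_\alpha$, where
$\mathbf 1=(1,\ldots,1)$. To compute it, let $v=(u-L)^{-1}\mathbf 1$ and
$R_\alpha=1+\sum_{\beta>\alpha}\omega_\beta v_\beta$. Then
$(u-L_{\alpha\alpha})v_\alpha=R_\alpha$ and
$R_{\alpha-1}=R_\alpha+\omega_\alpha v_\alpha$. It follows that
\begin{align*}
1+\sum_\alpha\omega_\alpha v_\alpha
=\prod_\alpha\frac{u-L_{\alpha\alpha}+\omega_\alpha}{u-L_{\alpha\alpha}} .
\end{align*}
For $\alpha>j$, the number $L_{\alpha\alpha}+n-1$ is the level of $z_\alpha$. For
$\alpha\leq j$, it is the largest element of the corresponding string, and the factors
of~\eqref{eq:chi} along that string telescope. Thus the product above
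equals~\eqref{eq:chi}.
\end{proof}

Fix $n$ and a degree $d$. As $j$ varies, fused monomials of degree $d$ have only
finitely many level multisets. We can therefore choose a finite linear combination
$D=\sum_r\xi_rH_r$ such that the numbers $\chi(W):=\sum_r\xi_r\chi_r(W)$ are distinct
for these multisets. By Lemma~\ref{lem:tri} with $j=0$, the operator $D$ is triangular
in the monomial basis of $(\Lambda_n)_d$. If $W$ is the level multiset of a partition
of size $d$, we let $\pi_W$ be the projection onto the generalized eigenspace of $D$
with eigenvalue $\chi(W)$.

\begin{corollary}\label{cor:proj}
Let $F\in(\Lambda_n)_d$. For any monomial order as in Lemma~\ref{lem:tri}, the
following hold.
\begin{enumerate}
\item[(a)] If $F\in K_j(n)$, then $\pi_WF\in K_j(n)$.
\item[(b)] If the leading monomial of $F$ has level multiset $W$, then $\pi_WF$ has the
same leading term as $F$.
\item[(c)] If $[\pi_WF]_j\neq0$, then its leading monomial has level multiset $W$.
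\end{enumerate}
\end{corollary}

\begin{proof}
We have $\pi_W=p(D)$ for a polynomial $p$ with $p(\chi(W))=1$. So~(a) follows from
Lemma~\ref{lem:fuse}, and~(b) from Lemma~\ref{lem:tri}. For~(c), let $W'$ be the level
multiset of the leading monomial. Some power $(D-\chi(W))^M$ kills $\pi_WF$. By
Lemma~\ref{lem:tri}, this gives $(\chi(W')-\chi(W))^M=0$, so $W'=W$.
\end{proof}

\subsection{Tight partitions}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $n=ar$, and suppose that a homogeneous $F\in K_r(n)$ has leading exponent $\gamma$.
The polynomial
\begin{align*}
F^\flat:=(x_1\cdots x_n)^{\gamma_1}F(1/x_n,\ldots,1/x_1)
\end{align*}
also lies in $K_r(n)$. In the graded \emph{reverse} lexicographic order, its leading
exponent is $\gamma^\flat=(\gamma_1-\gamma_n,\ldots,\gamma_1-\gamma_1)$. Let $W$ be the
level multiset of $\gamma^\flat$. Tightness gives
$\gamma_1-\gamma_i\leq\lceil i/a\rceil$, so every element of $W$ satisfies
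\begin{align*}
a(\gamma_1-\gamma_i)+n-i\leq ar+a-1 .
\end{align*}

By Corollary~\ref{cor:proj}(a,b), the polynomial $\pi_WF^\flat$ is a nonzero element of
$K_r(n)$. Let $\kappa$ be its \emph{lexicographically} leading exponent. By
Corollary~\ref{cor:proj}(c) with $j=0$, we have $a\kappa_1=w_1(\kappa)\in W$. Hence
$\kappa_1\leq r$, which contradicts Theorem~\ref{thm:RSWY}.
\end{proof}

\subsection{Linear independence of the fused polynomials}

We first describe the levels of admissible partitions.

\begin{lemma}\label{lem:adm}
Let $\nu\in\sP_k$ be admissible.
\begin{enumerate}
\item[(a)] The levels of $\nu$ are distinct, and they contain no string.
\item[(b)] If $\nu_i>0$, then $w_i(\nu)\geq k+1$.
\item[(c)] No other partition in $\sP_k$ has the same set of levels.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\leq i'$ and $\delta\geq1$ satisfy $\nu_i-\nu_{i'}\leq\delta$. Admissibility gives
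\begin{align}\label{eq:adm}
i'-i\leq(a-1)(\fl{\delta/2}+1)-1\leq(a-1)\delta-1 .
\end{align}
If $\nu_i>\nu_{i'}$, we take $\delta=\nu_i-\nu_{i'}$ and obtain $w_i\geq w_{i'}+2$. The
rows with a given part number at most $a-1$, and their levels are consecutive. So the
levels form intervals of length less than $a$, separated by gaps. This proves~(a).
Taking $i'=k$ and $\delta=\nu_i$ in~\eqref{eq:adm} gives~(b).

For~(c), recall that levels rise by at most one from a row to the next. Any partition
with the same levels must therefore run through these intervals from the highest to the
lowest. Inside an interval of length less than $a$, the congruence
$w_i\equiv i-1\pmod a$ fixes the order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\nu\in\sP_k$ be admissible, with $\ell=\ell(\nu)$ and $\lambda=\nu^{[j]}$. The
level multiset of $\lambda$ is
\begin{align*}
W=\{w_i(\nu)+aj\mid i\leq\ell\}\;\cup\;\{\ell,\ell+1,\ldots,n-1\}.
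\end{align*}
By Lemma~\ref{lem:adm}, the first set contains no string and its elements are at least
$n+1$. The second set has $aj+k-\ell<a(j+1)$ elements. So every string in $W$ lies in
the second set, and $W$ does not contain $j+1$ disjoint strings.

We set $P_\nu:=\pi_Wm_\lambda$. Its leading exponent is $\lambda$, by
Corollary~\ref{cor:proj}(b). Every monomial in $j+1$ fused clusters contributes $j+1$
strings to its level multiset. Hence Corollary~\ref{cor:proj}(c) shows that
$P_\nu\in K_{j+1}(n)$. This proves the first assertion.

Since $\ell\leq k$, the monomial $x_1^{\lambda_1}\cdots x_\ell^{\lambda_\ell}$ survives
in $[P_\nu]_j$ when we set $y=0$. Thus $[P_\nu]_j\neq0$. Let $y^{\mu'}x^{\nu'}$ be its
leading monomial in the lexicographic order with $y_1>\cdots>y_j>x_1>\cdots>x_k$. By
symmetry in the variables $x_i$, the exponent $\nu'$ is a partition. We claim that
$\nu'=\nu$.

By Corollary~\ref{cor:proj}(c), this monomial has level multiset $W$, and its strings
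lie in $\{\ell,\ldots,n-1\}$. The levels of $\nu'$ therefore consist of
$w_1(\nu),\ldots,w_\ell(\nu)$, which are at least $k+1$, and of $k-\ell$ distinct
integers that are at most $k-1$. Levels rise by at most one per row, so the large ones
occupy the first $\ell$ rows. The others satisfy $w_i(\nu')\geq i-1$, which forces
$w_i(\nu')=i-1$ for $i=k,k-1,\ldots,\ell+1$ in turn. So $\nu'$ and $\nu$ have the same
levels, and Lemma~\ref{lem:adm}(c) proves the claim.

Now define $g_s\in\Lambda_n$, homogeneous of degree $s$, by
\begin{align*}
\sum_{s\geq0}g_s\tau^s=\prod_{i=1}^n(1+x_i\tau)^{1/a}.
\end{align*}
These polynomials were used for a related clustering problem in~\cite{MEA}. The fusion
of the right-hand side is $\prod_l(1+y_l\tau)\prod_i(1+x_i\tau)^{1/a}$. Hence $[g_s]_j$
has leading monomial $y_1\cdots y_s$ for $s\leq j$. To a label $(\mu,\nu)\in\sT_j(n)$,
we associate
\begin{align*}
P_{\mu,\nu}:=P_\nu\prod_{s=1}^jg_s^{\,\mu_s-\mu_{s+1}}\in K_{j+1}(n),
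\qquad\text{where }\mu_{j+1}:=\ell(\nu).
\end{align*}
This polynomial is homogeneous of degree $|\mu|+|\nu|$. The leading monomial of its
fusion is
\begin{align*}
y^{\mu'}x^\nu\prod_{l=1}^jy_l^{\,\mu_l-\ell(\nu)},
\end{align*}
where $\mu'$ depends only on $\nu$. Distinct labels thus give distinct leading
monomials. The polynomials $[P_{\mu,\nu}]_j$ are therefore linearly independent, which
means that the $P_{\mu,\nu}$ are linearly independent modulo $K_j(n)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:reg}.

\appendix

\section{Binary forms and symmetric polynomials}\label{app}

Let $U=\bC^2$, with basis $v_0,v_1$. In~\cite{RSWY}, the ring $S$ is $\Sym(\Sym^bU)$,
and $I_{a,b}$ is generated by the unique copy of $\Sym^{ab}U$ in $\Sym^a(\Sym^bU)$.
Choose the basis $e_0,\ldots,e_b$ of $\Sym^bU$ for which $e(z)=(v_0+zv_1)^b$. The
elements $e(z)^a$ are then translates of a highest weight vector, so their coefficients
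span this copy. The Foulkes--Howe map
\begin{align*}
\Sym^r(\Sym^{ab}U)\longrightarrow\Sym^{ar}(\Sym^bU)
\end{align*}
is multiplication in $S$, and its image is $(I^r)_{ar}$. By \cite[Thm.~1.4]{RSWY}, it
is injective for $r\leq b$ and surjective for $r\geq b$. The case $r=b$ is
Theorem~\ref{thm:RSWY}.

Finally, the coefficients of a monic polynomial of degree $n$ are, up to sign, the
elementary symmetric polynomials in its roots. This identifies the forms of degree $b$
on $\bP^n$ with the elements of $\Lambda_n$ of degree at most $b$ in each variable.
Such a form $F$ vanishes on $X_{j,k}$ exactly when $[F]_j=0$.

\end{document}
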